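\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\cl}{cl}
\newcommand{\restr}{\upharpoonright}
\newcommand{\f}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cont}{\mathfrak{c}}

\numberwithin{equation}{section}

\begin{document}
\title{PFA and countably compact subsets of countably tight spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Proper Forcing Axiom implies that every regular space of countable tightness is $C$-closed, that is, its countably compact subsets are closed. This answers a question of Dow and Eisworth. The proof uses tightness at one point only, so under {\sf PFA} every non-isolated point of countable tightness in a regular countably compact space is the limit of a non-trivial sequence. A weakly compact cardinal suffices for the consistency of both statements.
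\end{abstract}

\maketitle

\section{Introduction}

This paper derives the following principle from the Proper Forcing Axiom (Theorem~\ref{pfa}), and also forces it from a weakly compact cardinal (Theorem~\ref{wc}).

\begin{list}{$(\star)$}{\setlength{\leftmargin}{.5in}\setlength{\rightmargin}{.5in}}
\item If $X$ is a countably compact subspace of a regular space $Y$, then $X$ contains every point of $\cl_Y(X)$ at which $Y$ has countable tightness.
\end{list}

Two features set $(\star)$ apart from earlier results.
\begin{itemize}
\item It implies that all regular spaces of countable tightness are $C$-closed. Whether this is consistent is Question~5 of Dow and Eisworth~\cite{DE}, who refer to~\cite{Dow88} for it. The earlier theorems assume hereditarily countable $\pi$-character, which is stronger than countable tightness.
\item It is local. No assumption is made about the tightness or $\pi$-character of $Y$ at the points of $X$.
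\end{itemize}

The subject begins with the Moore--Mr\'owka problem, which asks whether compact Hausdorff spaces of countable tightness are sequential. Balogh~\cite{Bal} proved that they are under {\sf PFA}. Dow and Eisworth~\cite{DE} obtained the same conclusion together with {\sf CH}, by building a model of {\sf CH} in which regular spaces of hereditarily countable $\pi$-character are $C$-closed. They asked whether {\sf PFA} implies this last statement, and Dow~\cite{Dow18} showed that it does. (We quote this result from~\cite[Section~3.1]{DJ1}, and have not compared its proof with ours.) Dow and Juh\'asz~\cite[Question~1]{DJ1} then asked whether countable tightness is enough under {\sf PFA}, even for spaces that are also countably compact and pseudoradial.

The step from $\pi$-character to tightness cannot be made in the model of~\cite{DE}. Under {\sf CH}, Hajnal and Juh\'asz~\cite{HJ} constructed an infinite regular countably compact space of countable tightness without non-trivial convergent sequences, and deleting a non-isolated point from it leaves a countably compact set that is not closed.

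Here is the terminology we need. Regular spaces are assumed to be $T_1$, and $\cont$ denotes $2^{\aleph_0}$.

\begin{definition}
Let $Y$ be a $T_1$ space.
\begin{enumerate}
\item $Y$ has \emph{countable tightness at $z$} if every set with $z$ in its closure has a countable subset with $z$ in its closure. If this holds at all points, $Y$ is \emph{countably tight}.
\item A \emph{cluster point} of $\langle x_n:n<\omega\rangle$ is a point each of whose neighborhoods contains $x_n$ for infinitely many $n$. The space $Y$ is \emph{countably compact} if each sequence in $Y$ has a cluster point in $Y$.
\item $Y$ is \emph{$C$-closed} if its countably compact subspaces are all closed.
\item $Y$ is \emph{sequential} if each non-closed set contains a sequence converging to a point outside that set.
\end{enumerate}
\end{definition}

The main consequences of $(\star)$ are quickly derived.

\begin{proposition}\label{conseq}
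Assume $(\star)$, and let $Y$ be regular.
\begin{enumerate}
\item If $Y$ is countably tight, then $Y$ is $C$-closed.
\item If $Y$ is countably compact, then each non-isolated point at which $Y$ has countable tightness is the limit of a sequence of distinct points.
\item If $Y$ is countably compact and countably tight, then $|Y|\le d(Y)^{\aleph_0}$, where $d(Y)$ is the density of $Y$.
\item If $Y$ is sequentially compact and countably tight, then $Y$ is sequential.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate. Let $z$ be a point as in (2). By $(\star)$, the set $Y\setminus\{z\}$ is not countably compact, so it has a countably infinite subset $A$ with no accumulation point other than $z$. If $U$ is an open neighborhood of $z$, then $A\setminus U$ has no accumulation point at all, and so it is finite. Thus $A$ converges to $z$.

For (3), start with a dense set of size $d(Y)$, add a cluster point for each of its sequences, and repeat this $\omega_1$ times. The result is a dense countably compact set of size at most $d(Y)^{\aleph_0}$, and by (1) it equals $Y$. For (4), a set that contains the limits of its convergent sequences is sequentially compact, so (1) applies to it.
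\end{proof}

Part (1) answers the second item of~\cite[Question~1]{DJ1}, and part (3) answers the first item for separable spaces. Neither uses pseudoradiality.

Our forcing uses Todor\v{c}evi\'c's method of models as side conditions~\cite{Tod}. It elaborates a poset, familiar from work on the Moore--Mr\'owka problem, that attaches one point to each model and adds a free $\omega_1$-sequence. The ordering of conditions and the pruning argument in Section~\ref{forcing} follow the version in~\cite[Theorem~3.1]{DJ2}.

The difficulty is that {\sf PFA} meets only $\aleph_1$ dense sets, while the missing point $z$ may have larger character. So nothing guarantees that a free sequence obtained in this way has $z$ in its closure. We therefore attach to each model a whole countable set that already has $z$ in its closure. Every neighborhood of $z$ meets each of these sets, and the pigeonhole principle then replaces the dense sets that we cannot meet.

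\section{Tight pairs and arrays}

We first describe the objects to be ruled out, and then a configuration that rules them out.

\begin{definition}
A \emph{pair} $(Y,z)$ consists of a regular space $Y$ and a non-isolated point $z$ such that $X=Y\setminus\{z\}$ is countably compact. The pair is \emph{tight} if $Y$ has countable tightness at $z$. A set $A\subseteq X$ is \emph{large} if $z\in\cl_Y(A)$.
\end{definition}

The letter $X$ always has this meaning when a pair is under discussion. By regularity, a set is large exactly when it meets every closed neighborhood of $z$.

\begin{proposition}\label{reduce}
If $(\star)$ fails, there is a tight pair $(Y,z)$ in which $Y$ has cardinality and weight at most $\cont$.
\end{proposition}

\begin{proof}
Let $X'\subseteq Y'$ and $z\in\cl(X')\setminus X'$ violate $(\star)$. Choose a countable $D\subseteq X'$ with $z\in\cl(D)$. Adding cluster points in $\omega_1$ steps gives a countably compact $X$ of size at most $\cont$ with $D\subseteq X\subseteq X'\cap\cl(D)$. The subspace $Y=X\cup\{z\}$ has countable tightness at $z$. Being separable and regular, it has weight at most $\cont$.
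\end{proof}

The next lemma says that $z$ has countable strong fan tightness. The version with finite sets in place of single points goes back to Arhangel'skii and Bella~\cite{AB}, and we claim no novelty for this form.

\begin{lemma}\label{select}
Let $(Y,z)$ be a tight pair, and let $P_n$ be a countable large set for each $n<\omega$. There are points $y_n\in P_n$ such that $\{y_n:n<\omega\}$ is large.
\end{lemma}

\begin{proof}
The product $\Pi=\prod_nP_n$ has size at most $\cont$, so there are infinite, pairwise almost disjoint sets $E_f\subseteq\omega$ for $f\in\Pi$. Let $x_f\in X$ be a cluster point of $\langle f(n):n\in E_f\rangle$. A closed neighborhood $C$ of $z$ meets every $P_n$. Hence it contains the range of some $f\in\Pi$, and then $x_f\in C$. This shows that $\{x_f:f\in\Pi\}$ is large.

By tightness there are distinct $f_k\in\Pi$, for $k<\omega$, such that $\{x_{f_k}:k<\omega\}$ is large. The sets $E'_k=E_{f_k}\setminus\bigcup_{j<k}E_{f_j}$ are pairwise disjoint, and $E'_k$ is cofinite in $E_{f_k}$. Put $y_n=f_k(n)$ when $n\in E'_k$, and choose the remaining $y_n\in P_n$ arbitrarily. The closure of $\{y_n:n<\omega\}$ contains every $x_{f_k}$, so it contains $z$.
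\end{proof}

\begin{definition}\label{arraydef}
An \emph{array} for a pair $(Y,z)$ consists of points $y_{\xi,i}\in X$, for $\xi<\omega_1$ and $i<\omega$, and open neighborhoods $U_\eta$ of $z$, for $\eta<\omega_1$, such that
\begin{enumerate}
\item each \emph{row} $\{y_{\xi,i}:i<\omega\}$ is large, and
\item for all $\eta<\omega_1$ and $i<\omega$, the set $\{\xi<\eta:y_{\xi,i}\in U_\eta\}$ is finite.
\end{enumerate}
\end{definition}

\begin{theorem}\label{array}
A tight pair has no array.
\end{theorem}

\begin{proof}
Suppose that $(Y,z)$ has an array. Call a sequence \emph{vertical} if it has the form $\langle y_{\xi_k,i}:k<\omega\rangle$ with $i$ fixed and the $\xi_k$ distinct. Let $S$ be the set of all cluster points in $X$ of vertical sequences.

Let $C$ be a closed neighborhood of $z$. For each $\xi<\omega_1$ there is an $i$ with $y_{\xi,i}\in C$, and a single $i$ works for infinitely many $\xi$. So $C$ contains a vertical sequence. That sequence has a cluster point in $X$, which lies in $C\cap S$. Therefore $S$ is large.

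Now let $S_0\subseteq S$ be countable, and choose for each of its points a vertical sequence clustering there. Only countably many indices $\xi$ occur in these sequences, so all of them lie below some $\eta<\omega_1$. By clause (2), each of the chosen sequences is eventually outside the open set $U_\eta$. Hence $S_0\cap U_\eta=\emptyset$. No countable subset of $S$ is large, so the pair is not tight.
\end{proof}

\section{Building blocks}

In this section and the next, $(Y,z)$ is a fixed tight pair, and the underlying set of $Y$ is a cardinal. Our task here is to find candidates for the rows of an array. They must be large, and their points must be separated from one another by elementary submodels.

For $A\subseteq X$ put
\begin{equation*}
[A]=\bigcup\{\cl_X(B):B\subseteq A\text{ is countable}\},
\end{equation*}
and call $A$ \emph{$\omega$-closed} if $[A]=A$. Closed subsets of $X$ are $\omega$-closed, as are all sets of the form $[A]$ and all intersections of $\omega$-closed sets. Working with these sets lets us avoid any assumption on the tightness of $X$.

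The traces on $X$ of the closed neighborhoods of $z$ have the finite intersection property. Extend them to a maximal family $\f$ of $\omega$-closed sets with that property. Call $A\subseteq X$ \emph{positive} if it meets every member of $\f$. By maximality, $\f$ is closed under finite intersections and contains every positive $\omega$-closed set. In particular, $[A]\in\f$ whenever $A$ is positive. Every member of $\f$ meets each closed neighborhood of $z$, and is therefore large.

\begin{lemma}\label{complete}
$\f$ is closed under countable intersections.
\end{lemma}

\begin{proof}
Let $A_n\in\f$ for $n<\omega$. It suffices to show that the $\omega$-closed set $\bigcap_nA_n$ meets each $A\in\f$. Choose $x_n\in A\cap A_0\cap\dots\cap A_n$, and let $x\in X$ be a cluster point of this sequence. For every $n$ we have $x\in\cl_X\{x_m:m\ge n\}\subseteq A\cap A_n$.
\end{proof}

Let $\theta=(2^{|Y|})^+$. A \emph{suitable} model is a countable $M\prec H(\theta)$ that has $Y$, its topology, $z$ and $\f$ as elements. For such an $M$ put
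\begin{equation*}
K(M)=\bigcap(\f\cap M).
\end{equation*}
By Lemma~\ref{complete}, $K(M)$ belongs to $\f$, so it is large.

\begin{lemma}\label{anchor}
Let $M$ be suitable.
\begin{enumerate}
\item If $A\in M$ is a subset of $X$ that meets $K(M)$, then $A$ is positive.
\item There is an $x\in K(M)$ such that $x\in\cl_X(A\cap M)$ for every positive $A\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\in M$ is not positive, then by elementarity it misses a member of $\f\cap M$. This gives (1).

For (2), let $A_0,\dots,A_k\in M$ be positive. The set $[A_0]\cap\dots\cap[A_k]$ is in $\f\cap M$, so it has a point $y\in M$. For each $j\le k$, elementarity gives a countable $B_j\in M$ with $B_j\subseteq A_j$ and $y\in\cl_X(B_j)$. Since $B_j\subseteq M$, we get $y\in\cl_X(A_j\cap M)$.

Thus the countably many closed sets $\cl_X(A\cap M)$, for positive $A\in M$, have the finite intersection property. By countable compactness they have a common point $x$. Each $A\in\f\cap M$ is positive and $\omega$-closed, so $x\in\cl_X(A\cap M)\subseteq A$. Hence $x\in K(M)$.
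\end{proof}

A point as in (2) will be called an \emph{anchor} of $M$.

\begin{definition}
A \emph{block} is a triple $b=(\langle M^b_i:i<\omega\rangle,\langle y^b_i:i<\omega\rangle,W^b)$ such that
\begin{enumerate}
\item each $M^b_i$ is suitable, and $M^b_i\in M^b_{i+1}$,
\item $y^b_i\in K(M^b_i)\cap M^b_{i+1}$ for all $i$,
\item $y^b_0$ is an anchor of $M^b_0$,
\item $\{y^b_i:i<\omega\}$ is large, and
\item $W^b$ is an open neighborhood of $y^b_0$ with $z\notin\cl_Y(W^b)$.
\end{enumerate}
The \emph{height} of $b$ is $\delta(b)=M^b_0\cap\omega_1$.
\end{definition}

\begin{theorem}\label{blocks}
For every suitable $M$ there is a block $b$ with $M^b_0=M$.
\end{theorem}

\begin{proof}
Put $M_0=M$ and let $y_0$ be an anchor of $M$. Choose an open neighborhood $W$ of $y_0$ whose closure omits $z$, and a suitable $M_1$ with $M_0,y_0\in M_1$. Given $M_i$ with $i\ge1$, use tightness to choose a countable large set $P_i\subseteq K(M_i)$, and take a suitable $M_{i+1}$ with $M_i,P_i\in M_{i+1}$. Then $P_i\subseteq M_{i+1}$.

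Once all the models have been chosen, Lemma~\ref{select} gives $y_i\in P_i$, for $i\ge1$, such that $\{y_i:i\ge1\}$ is large. These objects form a block.
\end{proof}

\section{Adding an array}\label{forcing}

Blocks are elements of $H(\theta)$. Write $a\lhd b$, and say that $a$ is \emph{below} $b$, if $a\in M^b_0$. In that case each $M^a_i$ is both an element and a subset of $M^b_0$, and $\delta(a)<\delta(b)$. So $\lhd$ is a strict partial order.

\begin{definition}\label{poset}
A condition of $\Q$ is a pair $p=(B_p,n_p)$, where $B_p$ is a finite $\lhd$-chain of blocks and $1\le n_p<\omega$. For $b\in B_p$ put
\begin{equation*}
W(p,b)=\bigcap\{W^c:c\in B_p,\ b\unlhd c,\ y^b_0\in W^c\}.
\end{equation*}
This is an open neighborhood of $y^b_0$. We let $q\le p$ if
\begin{enumerate}
\item $B_q\supseteq B_p$ and $n_q\ge n_p$, and
\item whenever $a\in B_q\setminus B_p$ and $b$ is the least member of $B_p$ above $a$, we have $y^a_i\in W(p,b)$ for all $i<n_p$.
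\end{enumerate}
Clause (2) makes no demand on a block that lies above all of $B_p$.
\end{definition}

\begin{lemma}
The relation $\le$ is transitive.
\end{lemma}

\begin{proof}
Let $r\le q\le p$, let $a\in B_r\setminus B_p$, and let $b$ be the least member of $B_p$ above $a$. If $a\in B_q$, then clause (2) for $a$ follows from $q\le p$. Otherwise let $b'$ be the least member of $B_q$ above $a$, so that $b'\unlhd b$. Since $r\le q$ and $n_q\ge n_p$, it is enough to show that $W(q,b')\subseteq W(p,b)$.

This is clear if $b'=b$. If $b'\lhd b$, then $b'\in B_q\setminus B_p$ and $b$ is the least member of $B_p$ above $b'$. Hence $y^{b'}_0\in W(p,b)$. So every $W^c$ in the intersection defining $W(p,b)$ also occurs in the intersection defining $W(q,b')$.
\end{proof}

Fix a regular $\lambda$ with $H(\theta)$ and the power set of $\Q$ in $H(\lambda)$. For the rest of this section, $N$ denotes a countable elementary submodel of $H(\lambda)$ containing $Y$, its topology, $z$, $\f$, $H(\theta)$ and $(\Q,\le)$. The model $N\cap H(\theta)$ is then suitable. The next lemma does not require $\D$ to be dense, and we will need that generality.

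\begin{lemma}\label{reflect}
Suppose that $\D\in N$ is a subset of $\Q$, that $r\in\D$, and that some $b\in B_r$ has $M^b_0=N\cap H(\theta)$. Then $r$ is compatible with a member of $\D\cap N$.
\end{lemma}

\begin{proof}
Put $M=N\cap H(\theta)$, $n=n_r$ and $B=B_r\cap M$. Then $B\in M$, and $B$ consists of the members of $B_r$ below $b$. List the other members of $B_r$ as $b=b_0\lhd\dots\lhd b_{k-1}$, and put $m=kn$.

Consider the conditions $s\in\D$ such that $n_s=n$ and $B_s$ is obtained by adding exactly $k$ blocks $c_0\lhd\dots\lhd c_{k-1}$ above all members of $B$. For such an $s$, define $t^s\in X^m$ by
\begin{equation*}
t^s(\ell n+i)=y^{c_\ell}_i\qquad(\ell<k,\ i<n).
\end{equation*}
Let $T$ be the set of all these $t^s$. It is definable from parameters in $N$ and belongs to $H(\theta)$, so $T\in M$. Also $t^r\in T$. Put $T_m=T$, and for $j<m$ define by downward recursion
\begin{equation*}
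T_j=\bigl\{u\in X^j:\{y\in X:u^\frown y\in T_{j+1}\}\text{ is positive}\bigr\}.
\end{equation*}
Each $T_j$ belongs to $M$.

We show by downward induction that $t^r\restr j\in T_j$ for all $j\le m$. Suppose that $j=\ell n+i<m$ and $t^r\restr(j+1)\in T_{j+1}$. Let $M'=M^{b_\ell}_i$. The definitions of block and of $\lhd$ give
\begin{equation*}
M\subseteq M',\qquad t^r\restr j\in M',\qquad t^r(j)\in K(M').
\end{equation*}
So the set $\{y:(t^r\restr j)^\frown y\in T_{j+1}\}$ belongs to $M'$ and meets $K(M')$. It is positive by Lemma~\ref{anchor}(1), and thus $t^r\restr j\in T_j$. In particular, the empty sequence is in $T_0$.

Next we climb back up inside $M$. If $j<m$ and $u\in T_j\cap M$, then $A=\{y:u^\frown y\in T_{j+1}\}$ is a positive set in $M$. Since $W(r,b)$ is a neighborhood of the anchor $y^b_0$ of $M$, it meets $A\cap M$. After $m$ such steps we have a sequence $u\in T\cap M$ with all its terms in $W(r,b)$. By elementarity, $u=t^s$ for some $s\in\D\cap N$ of the kind considered above.

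The blocks of $s$ belong to $M$, so they lie below $b$. Hence $v=(B_s\cup B_r,n)$ is a condition. The blocks in $B_v\setminus B_s$ lie above all of $B_s$, so $v\le s$. If $c\in B_v\setminus B_r$, then $b$ is the least member of $B_r$ above $c$, and the points $y^c_i$ for $i<n$ are terms of $u$. These points lie in $W(r,b)$, so $v\le r$.
\end{proof}

\begin{proposition}\label{proper}
$\Q$ is proper.
\end{proposition}

\begin{proof}
Given $N$ and $p\in\Q\cap N$, use Theorem~\ref{blocks} to find a block $b$ with $M^b_0=N\cap H(\theta)$. All blocks of $p$ lie below $b$, so $q=(B_p\cup\{b\},n_p)$ is a condition extending $p$. If $\D\in N$ is dense, then any extension of $q$ has a further extension $r\in\D$, and Lemma~\ref{reflect} applies to $r$. So $q$ is $(N,\Q)$-generic.
\end{proof}

The array will be made from the following blocks.

\begin{definition}
A block $b\in B_p$ is \emph{good in $p$} if $y^a_0\in W^b$ for every $a\in B_p$ below $b$. For $\gamma<\omega_1$, let $E_\gamma$ be the set of conditions in which some block of height greater than $\gamma$ is good.
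\end{definition}

\begin{lemma}\label{good}
Suppose that $b$ is good in $p$ and $q\le p$. If $a\in B_q\setminus B_p$ is below $b$, then $y^a_i\in W^b$ for all $i<n_p$. In particular, $b$ is good in $q$.
\end{lemma}

\begin{proof}
Let $b'$ be the least member of $B_p$ above $a$. Then $b'\unlhd b$ and $y^{b'}_0\in W^b$, so $W(p,b')\subseteq W^b$. Now apply clause (2) of Definition~\ref{poset}.
\end{proof}

\begin{lemma}\label{dense}
There is a $q^*\in\Q$ below which every $E_\gamma$ is dense.
\end{lemma}

\begin{proof}
Fix $N$ and a block $b$ with $M^b_0=N\cap H(\theta)$, and let $q^*=(\{b\},1)$. By Lemma~\ref{good}, $b$ is good in every extension of $q^*$. The set
\begin{equation*}
\D=\{p\in\Q:\text{for some $\gamma<\omega_1$, $p$ has no extension in $E_\gamma$}\}
\end{equation*}
belongs to $N$. Suppose that some $r\le q^*$ is in $\D$. By Lemma~\ref{reflect}, $r$ has a common extension $v$ with some $s\in\D\cap N$. By elementarity there is a $\gamma\in N\cap\omega_1$ such that $s$ has no extension in $E_\gamma$. But $b$ is good in $v$ and $\gamma<\delta(b)$, so $v\in E_\gamma$. This is a contradiction.
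\end{proof}

We can now state what the construction achieves.

\begin{theorem}\label{add}
For every tight pair $(Y,z)$ there are a proper poset $\Q^*$ of size at most $2^{2^{|Y|}}$ and a family of at most $\aleph_1$ dense subsets of $\Q^*$ with the following property. Any filter meeting these sets, whether it lies in $V$ or is generic over $V$, yields an array for $(Y,z)$ whose rows and neighborhoods belong to $V$.
\end{theorem}

\begin{proof}
Let $\Q^*=\{p\in\Q:p\le q^*\}$. This is a proper poset contained in $H(\theta)$, and $|H(\theta)|=2^{2^{|Y|}}$. The sets $E_\gamma\cap\Q^*$ are dense by Lemma~\ref{dense}. The sets $\{p\in\Q^*:n_p>i\}$ are dense too, since increasing $n_p$ gives an extension of $p$. Let $G$ be a filter meeting all of these.

The blocks that are good in some member of $G$ form a $\lhd$-chain, and their heights are unbounded in $\omega_1$. List them in increasing order as $\langle b_\xi:\xi<\omega_1\rangle$, and put
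\begin{equation*}
y_{\xi,i}=y^{b_\xi}_i,\qquad U_\eta=Y\setminus\cl_Y(W^{b_\eta}).
\end{equation*}
Each row is large, and each $U_\eta$ is an open neighborhood of $z$.

Fix $\eta$ and $i$. By Lemma~\ref{good} there is a $p\in G$ such that $n_p>i$ and $b_\eta$ is good in $p$. If $\xi<\eta$ and $b_\xi\notin B_p$, choose $q\in G$ with $q\le p$ and $b_\xi\in B_q$. Lemma~\ref{good} gives $y_{\xi,i}\in W^{b_\eta}$, so $y_{\xi,i}\notin U_\eta$. As $B_p$ is finite, clause (2) of Definition~\ref{arraydef} holds.
\end{proof}

\section{Obtaining the principle}

Recall that {\sf PFA} provides, for any proper poset and any $\aleph_1$ of its dense subsets, a filter meeting them all.

\begin{theorem}\label{pfa}
{\sf PFA} implies $(\star)$. In particular, {\sf PFA} implies that every regular countably tight space is $C$-closed.
\end{theorem}

\begin{proof}
If $(\star)$ fails, there is a tight pair by Proposition~\ref{reduce}. Theorem~\ref{add} and {\sf PFA} give an array for this pair, contrary to Theorem~\ref{array}.
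\end{proof}

Much less than the full strength of {\sf PFA} is needed for consistency. We use two standard facts.
\begin{itemize}
\item If $\kappa$ is inaccessible, a countable support iteration of length $\kappa$ of proper posets of size less than $\kappa$ is proper and $\kappa$-c.c., and it can be taken to be a subset of $V_\kappa$ (see~\cite[Chapter~31]{Jech}).
\item If $\kappa$ is weakly compact and $N\prec H(\kappa^+)$ is transitive, has size $\kappa$, contains $\kappa$ and is closed under sequences of length less than $\kappa$, then there is an elementary embedding of $N$ into a transitive set with critical point $\kappa$ (see~\cite{Cum}).
\end{itemize}
In place of bookkeeping we use lottery sums, following Hamkins~\cite{Ham}. The lottery sum of a family of posets is their disjoint union with a new greatest element, so a generic filter picks one summand and is generic for it. A lottery sum of proper posets is proper.

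\begin{theorem}\label{wc}
If $\kappa$ is weakly compact, then there is a proper forcing extension in which $\cont=\kappa=\aleph_2$ and $(\star)$ holds.
\end{theorem}

\begin{proof}
Let $\PP\subseteq V_\kappa$ be the countable support iteration of length $\kappa$ whose iterand at stage $\alpha$ is the lottery sum of all proper posets on ordinals at most $2^{2^{|\alpha|+\aleph_0}}$. Both the posets and this bound are computed in the extension by the first $\alpha$ stages. Let $G\subseteq\PP$ be generic. By density, Cohen forcing is picked at unboundedly many stages $\alpha$, and so is the countably closed collapse of $\alpha$ to $\omega_1$. Since $\PP$ is proper, $\kappa$-c.c.\ and of size $\kappa$, we get $\cont=\kappa=\aleph_2$ in $V[G]$. By the chain condition, every countable subset of $\kappa$ in $V[G]$ has a name in $V_\kappa$.

Suppose that $(\star)$ fails in $V[G]$. By Proposition~\ref{reduce} there is a tight pair $(Y,z)$ whose underlying set is a cardinal at most $\kappa$, with a base $\langle O_\nu:\nu<\kappa\rangle$. In each model below, $Y$ carries the topology generated by this base. The pair and its base have a name that is a subset of $V_\kappa$. Choose $N$ as in the second fact, containing $V_\kappa$, $\PP$ and this name. Let $j:N\to N'$ be elementary, with $N'$ transitive and critical point $\kappa$.

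For $A\in N$ with $A\subseteq V_\kappa$ we have $A=j(A)\cap V_\kappa\in N'$. So the pair and its base belong to both $N[G]$ and $N'[G]$. These are transitive subsets of $V[G]$, and both contain all countable subsets of $\kappa$ from $V[G]$. Regularity, closure and cluster points can all be expressed in terms of the base. It follows that $(Y,z)$ is a pair in $N'[G]$. It is also tight there: a large set in $N'[G]$ has a countable large subset in $V[G]$, and this subset belongs to $N'[G]$.

Apply Theorem~\ref{add} in the {\sf ZFC} model $j(V_\kappa)[G]$ to obtain $\Q^*$. The first $\kappa$ stages of $j(\PP)$ form $\PP$, and a copy of $\Q^*$ is a summand of the lottery at stage $\kappa$. Let $H$ be generic over $V[G]$ for the quotient $j(\PP)/G$, and let it pick this summand. Conditions of $\PP$ have bounded support and are fixed by $j$, so $j$ extends to an elementary embedding
\begin{equation*}
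j:N[G]\longrightarrow N'[G][H].
\end{equation*}
Both models have the same $\omega_1$ as $V$.

In $N'[G][H]$ there is an array for $(Y,z)$ whose rows belong to $N'[G]$. After shrinking its neighborhoods, we may assume that each $U_\eta$ is a basic set $O_{\nu(\eta)}$. Every row $D$ is a countable subset of $\kappa$ in $V[G]$, so $D\in N[G]$ and $j(D)=D$. Since $j(z)=z$, elementarity shows that $D$ is large in $(j(Y),z)$. Moreover $j(O_\nu)\cap\kappa=O_\nu$ for all $\nu<\kappa$. Hence the same points, together with the basic neighborhoods $j(O_{\nu(\eta)})$, form an array for $(j(Y),z)$ in $N'[G][H]$.

By elementarity, $N[G]$ contains an array for $(Y,z)$ with basic neighborhoods. It remains an array in $V[G]$, and this contradicts Theorem~\ref{array}.
\end{proof}

\section{Limitations and questions}

Regularity cannot be weakened to the Hausdorff property in Theorem~\ref{pfa}. To see this, refine the topology of $\beta\omega$ by declaring every $\omega$-closed set to be closed. Closures of countable sets do not change. The new space is Hausdorff and countably tight, and the complement of a free ultrafilter is countably compact but not closed.

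Nor can {\sf PFA} be weakened to Martin's Axiom with $\cont=\aleph_2$. That theory is consistent with a countably compact, locally compact, non-compact space whose one-point compactification is countably tight; see~\cite{Dow16} and~\cite[Section~2]{DJ1}.

The strongest conclusion one might hope for is that all regular countably compact, countably tight spaces are sequential. Dow~\cite{Dow88} gave a counterexample from $\mathfrak b=\cont$, so this fails under {\sf PFA}. It also fails when the distributivity number $\mathfrak h$ is $\aleph_1$. The argument uses a base matrix tree, a tool applied to related problems by Nyikos~\cite{Nyi}, and it may well be folklore.

\begin{proposition}\label{h}
If $\mathfrak h=\aleph_1$, there is a zero-dimensional Hausdorff space that is countably compact and countably tight but not sequential.
\end{proposition}

\begin{proof}
By the theorem of Balcar, Pelant and Simon~\cite{BPS}, there are maximal almost disjoint families $\mathcal A_\xi$ on $\omega$, for $\xi<\omega_1$, with two properties. If $\xi<\eta$, each member of $\mathcal A_\eta$ is almost contained in a member of $\mathcal A_\xi$. And every infinite subset of $\omega$ almost contains a member of some $\mathcal A_\xi$.

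Let $\mathcal T$ consist of the singletons of $\omega$ and the members of all the $\mathcal A_\xi$. Define a continuous map $e:\beta\omega\to2^{\mathcal T}$ by letting $e(u)(t)=1$ exactly when $t\in u$. The set $\Sigma$ of countably supported points of $2^{\mathcal T}$ is well known to be countably compact and countably tight. Put
\begin{equation*}
Z=e[\omega]\cup(e[\beta\omega]\cap\Sigma).
\end{equation*}
The points of the countable set $e[\omega]$ are isolated in $Z$, and the other points lie in $\Sigma$. So $Z$ is countably tight. The set $e[\beta\omega]\cap\Sigma$ is closed in $\Sigma$, so it is countably compact.

Let $a\subseteq\omega$ be infinite, and split it into infinitely many infinite pieces. Each piece almost contains a member of $\mathcal A_\xi$ for all sufficiently large $\xi$. So for some $\xi$, the set $a$ almost contains infinitely many members of $\mathcal A_\xi$. The coordinate given by any one of them shows that $e[a]$ does not converge.

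There is also a free ultrafilter $u$ that contains $a$ but no member of $\mathcal A_\xi$. It contains no member of a later family and at most one member of each earlier family. Hence $e(u)\in\Sigma$, and $e(u)$ is an accumulation point of $e[a]$ in $Z$. It follows that $Z$ is countably compact, and that $e[\omega]$ is a non-closed set containing no non-trivial convergent sequence.
\end{proof}

Since $\aleph_1\le\mathfrak h\le\mathfrak b\le\cont$, one of these two examples exists whenever $\cont\le\aleph_2$. So the first question of~\cite{DE}, which we have not settled, can have a positive answer only in a model with $\cont\ge\aleph_3$.

\begin{question}
Is there in {\sf ZFC} a regular countably compact, countably tight space that is not sequential?
\end{question}

Unlike the construction in~\cite{DE}, ours uses a large cardinal. Weak compactness serves to transfer countable tightness at $z$ to an intermediate model, and we have not been able to remove it.

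\begin{question}
Does the consistency of {\sf ZFC} imply the consistency of $(\star)$?
\end{question}

Dow and Shelah~\cite[Question~5.1]{DS} ask whether the Moore--Mr\'owka problem can have a positive answer when $\cont>\aleph_2$. The corresponding question for our principle is also open.

\begin{question}
Is $(\star)$ consistent with $\cont>\aleph_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB}
A.~V. Arhangel'skii and A.~Bella, \emph{Countable fan-tightness versus countable tightness}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 565--576.

\bibitem{BPS}
B.~Balcar, J.~Pelant and P.~Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{Bal}
Z.~Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. \textbf{105} (1989), 755--764.

\bibitem{Cum}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

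\bibitem{Dow88}
A.~Dow, \emph{A countably compact, countably tight, non-sequential space}, in: Proceedings of the 1988 Northeast Conference on General Topology and Applications.

\bibitem{Dow16}
A.~Dow, \emph{Generalized side-conditions and Moore--Mr\'owka}, Topology Appl. \textbf{197} (2016), 75--101.

\bibitem{Dow18}
A.~Dow, \emph{Countable $\pi$-character, countable compactness and PFA}, Topology Appl. \textbf{239} (2018), 25--34.

\bibitem{DE}
A.~Dow and T.~Eisworth, \emph{CH and the Moore--Mrowka problem}, arXiv:1409.0579.

\bibitem{DJ1}
A.~Dow and I.~Juh\'asz, \emph{On the cardinality of separable pseudoradial spaces}, arXiv:2012.02751.

\bibitem{DJ2}
A.~Dow and I.~Juh\'asz, \emph{Spaces of countable free set number and PFA}, arXiv:2202.00356.

\bibitem{DS}
A.~Dow and S.~Shelah, \emph{S-spaces and large continuum}, arXiv:2206.11122.

\bibitem{HJ}
A.~Hajnal and I.~Juh\'asz, \emph{A separable normal topological group need not be Lindel\"of}, General Topology Appl. \textbf{6} (1976), 199--205.

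\bibitem{Ham}
J.~D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000), 103--146.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Nyi}
P.~Nyikos, \emph{Sequential extensions of countably compact spaces}, available at \texttt{people.math.sc.edu/nyikos/ssq.pdf}.

\bibitem{Tod}
S.~Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
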